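\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{overview}{Overview}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\K{{\mathcal K}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Optimal stability range for two pairs of fermions]
{The optimal range of mass ratios for the stability of two pairs of fermions with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two fermions of one species and two of another, with a zero-range interaction in three dimensions, we find all mass ratios for which the energy is bounded from below. For every scattering length they form the closed interval $[m_*,1/m_*]$, where $1/m_*\approx 13.607$ is the critical ratio of the three-body problem. This answers a question of Moser and Seiringer, who proved stability on $[0.58,1.73]$, and confirms a numerical prediction of Endo and Castin. The result comes from a reverse estimate for the four-body Ter-Martirosyan--Skornyakov form. For large mass imbalance we compute the optimal constant in this estimate by means of spherical harmonics, and it is the same as for three particles.
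\end{abstract}

\maketitle

\section{Introduction}

For $m>0$ let $\eps=\frac{m}{1+m}$ and $\nu=\frac1{1+m}$. Consider two identical fermions in $\R^3$ with momenta $p_1,p_2$, and two fermions of a second species, $m$ times as heavy, with momenta $k_1,k_2$. In suitable units their kinetic energy is
\[
h=\eps(|p_1|^2+|p_2|^2)+\nu(|k_1|^2+|k_2|^2).
\]
A point interaction between unlike particles is described by the following quadratic form, which comes from \cite{DFT} and \cite{FT}. We work in momentum space throughout. Let $\mathcal Q$ be the space of $\xi\in L^2(\R^9)$ with $|\cdot|^{1/2}\xi\in L^2(\R^9)$. For $\xi\in\mathcal Q$ and $\mu>0$ put
\[
\xi_{ij}=\xi(p_i+k_j,p_{3-i},k_{3-j}),\qquad
\mathcal G_\mu\xi=\frac{\xi_{11}-\xi_{21}-\xi_{12}+\xi_{22}}{h+\mu},
\]
and define the Ter-Martirosyan--Skornyakov form
\begin{equation}\label{e:T}
\begin{split}
T_\mu(\xi)={}&2\pi^2\int_{\R^9}\big(\eps\nu|P|^2+\eps|p|^2+\nu|k|^2+\mu\big)^{1/2}|\xi(P,p,k)|^2\dd P\dd p\dd k\\
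&+\int_{\R^{12}}\frac{\overline{\xi_{11}}\,(\xi_{21}+\xi_{12}-\xi_{22})}{h+\mu}.
\end{split}
\end{equation}
The admissible states are $\psi=\varphi+\mathcal G_\mu\xi$, where $\xi\in\mathcal Q$ and $\varphi$ is antisymmetric in $(p_1,p_2)$ and in $(k_1,k_2)$, with $(h+\mu)^{1/2}\varphi\in L^2$. The energy of $\psi$ is
\begin{equation}\label{e:F}
F_\alpha(\psi)=\int_{\R^{12}}(h+\mu)|\varphi|^2-\mu\|\psi\|^2+4T_\mu(\xi)+4\alpha\|\xi\|^2 ,
\end{equation}
where $\alpha\in\R$ is proportional to minus the inverse scattering length. We take the following standard facts from \cite{FT} and \cite[Section 2]{MS2}: the decomposition of $\psi$ is unique, $T_\mu$ is a bounded form on $\mathcal Q$, and neither $F_\alpha$ nor its domain depends on $\mu$. (The kinetic energy in \cite{MS2} is $h/\eps$, which only rescales $F_\alpha$ and $\alpha$.) The system is called \emph{stable} if $F_\alpha$ is bounded from below.

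It has been known since Thomas \cite{Thomas} that point interactions can make three particles collapse. For two fermions and one further particle the outcome depends on the masses. Let
\begin{equation}\label{e:Lambda}
\Lambda(m)=\frac2\pi(1+m)^2\bigg(\frac1{\sqrt{m(m+2)}}-\arcsin\frac1{1+m}\bigg),
\end{equation}
and let $m_*\approx 0.0735$ be the unique solution of $\Lambda(m)=1$. The three-body system is unstable for $m<m_*$ and stable for $m>m_*$; see \cite{Efimov}, \cite{Petrov}, and \cite{CDFMT}, \cite{Minlos} for rigorous treatments. Moser and Seiringer \cite{MS1} showed that any number of fermions together with one further particle are stable if $m\geq0.36$.

The form \eqref{e:F} is the simplest in which both species have more than one particle, so that two pairs can interact at the same time. Moser and Seiringer \cite{MS2} proved that it is stable for $0.58\lesssim m\lesssim1.73$, and as far as we know this is the best range in the literature. They also showed that their method cannot go beyond $0.139\lesssim m\lesssim7.189$, and they posed the problem of deciding whether the true critical mass is $m_*$. Numerical work of Endo and Castin \cite{EC} suggests that it is (see also \cite{MP}). There is no general principle to this effect: according to the numerical results of \cite{CMP}, three heavy fermions and one light particle become unstable at the mass ratio $13.384$, before any three of them do.

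Our main result solves this problem, including the endpoints.

\begin{theorem}\label{t:main}
Let $\alpha\in\R$. Then $F_\alpha$ is bounded from below if and only if $m_*\leq m\leq1/m_*$.
\end{theorem}

In particular, the stable range contains the mass ratios of the mixtures $^{40}$K--$^{161}$Dy, $^6$Li--$^{40}$K and $^6$Li--$^{53}$Cr, which are about $4.0$, $6.6$ and $8.8$. The stability assertion follows from the next estimate.

\begin{theorem}\label{t:T}
There is an absolute constant $c>0$ such that, whenever $m_*\leq m\leq 1/m_*$, $\mu>0$ and $\xi\in\mathcal Q$,
\begin{equation}\label{e:coercive}
T_\mu(\xi)\geq c\sqrt\mu\,\|\xi\|^2 .
\end{equation}
Consequently $F_\alpha(\psi)\geq-c^{-2}\min\{\alpha,0\}^2\|\psi\|^2$.
\end{theorem}

Our approach is modelled on the spectral method which Bez and Sugimoto \cite{BS1}, \cite{BS2} used to find optimal forward and reverse smoothing estimates. A homogeneous and rotation invariant form splits along the spaces of spherical harmonics. The Funk--Hecke theorem attaches a constant $\beta_\ell$ to each degree, and optimal bounds are read off from the monotonicity of $(\beta_\ell)$. For three particles a partial wave analysis of this kind is well established \cite{CDFMT}, \cite{Minlos}, and $m_*$ is determined by $\beta_1$.

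The difficulty with four particles is that the three exchange terms in \eqref{e:T} are rotation invariant about different centres. At $m=m_*$, moreover, two of them are each as large as the diagonal term, namely the exchange of the heavy particles and the exchange of the pairs. The main new step is Lemma \ref{l:heavy}, which moves the centre of the first of these terms to the centre of the second. The move costs nothing in odd degrees, where the three-body problem is critical. The whole cost falls on even degrees, where it is controlled by $\beta_0$ and $\beta_2$, and we show that the pair exchange leaves enough room there. The proof needs no numerical computation beyond a few values of elementary functions.

\begin{overview}
In Section \ref{s:case} we remove the centre of mass and state a reverse estimate, with its optimal constant, for $\nu\geq0.93$. Section \ref{s:main} contains the spherical harmonic decomposition and deduces Theorems \ref{t:main} and \ref{t:T} from that estimate. The estimate itself is proved in Section \ref{s:proof}. In Section \ref{s:further} we construct the Hamiltonian on the whole stable range.
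\end{overview}

\section{The case $\nu\geq0.93$}\label{s:case}

For $\xi\in C_c^\infty(\R^9)$ and $Q\in\R^3$, set
\[
\xi_Q(D,k)=\xi\big(\tfrac12Q-D,\;D-k+\tfrac\nu2Q,\;k+\tfrac\eps2Q\big).
\]
Here $Q$ is the total momentum. In the centre of mass frame, $D$ is the sum of the momenta of the two particles which are not in contact. Translating each $p_i$ by $\frac\nu2Q$ and each $k_j$ by $\frac\eps2Q$ in \eqref{e:T} gives
\begin{equation}\label{e:fibre}
T_\mu(\xi)=2\pi^2\int_{\R^3}t_{\mu+\eps\nu|Q|^2/2}(\xi_Q)\dd Q,\qquad
\|\xi\|^2=\int_{\R^3}\|\xi_Q\|^2\dd Q,
\end{equation}
where, for $f\in C_c^\infty(\R^6)$,
\begin{equation}\label{e:t}
t_\mu(f)=\int_{\R^6}X|f|^2+I_1(f)+I_2(f)-I_3(f).
\end{equation}
The function in the diagonal term is
\[
X=\big(|k-\eps D|^2+2\eps\nu|D|^2+\mu\big)^{1/2},
\]
and the exchange terms are
\begin{align*}
I_1(f)&=\frac1{2\pi^2}\int\frac{\overline{f(D,k)}f(D',k)}{h_1+\mu}\dd D\dd D'\dd k,\\
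I_2(f)&=\frac1{2\pi^2}\int\frac{\overline{f(p+k,k)}f(p+k',k')}{h_2+\mu}\dd k\dd k'\dd p,\\
I_3(f)&=\frac1{2\pi^2}\int\frac{\overline{f(D,k)}f(-D,-k')}{h_3+\mu}\dd k\dd k'\dd D.
\end{align*}
Each $h_i$ is $h$ written in the relevant variables:
\begin{align*}
h_1&=\eps(|D|^2+|D'|^2)+\nu\,|D+D'-k/\nu|^2+(2-1/\nu)|k|^2,\\
h_2&=\eps|p|^2+\eps|p+k+k'|^2+\nu(|k|^2+|k'|^2),\\
h_3&=|k-\eps D|^2+|k'-\eps D|^2+2\eps\nu|D|^2 .
\end{align*}

\begin{notation}
We write $\omega=\sqrt{1-\nu^2}$ and $Y=(\omega^2|D|^2+\mu)^{1/2}$, so that
\begin{equation}\label{e:XY}
X^2=Y^2+|k|^2-2\eps k\cdot D .
\end{equation}
The even and odd parts of a function with respect to $D$ are denoted by the subscripts $+$ and $-$. For $0<\nu\leq1$ and $\zeta$ on $\R^3$, let
\[
\K_\nu(\zeta)=\frac1{2\pi^2}\int_{\R^6}\frac{\overline{\zeta(D)}\zeta(D')}{|D|^2+|D'|^2-2\nu D\cdot D'}\dd D\dd D' .
\]
\end{notation}

For odd $\zeta$, the expression $\omega\int|D||\zeta|^2-\K_\nu(\zeta)$ is the three-body form at zero energy. The next theorem bounds the four-body form in terms of it.

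\begin{theorem}\label{t:reverse}
Let $0.93\leq\nu<1$ and $\mu>0$. Then, for all $f\in C_c^\infty(\R^6)$,
\[
t_\mu(f)\geq\int_{\R^6}(0.49\,Y-0.165\,|D|)\,|f_+|^2+\int_{\R^6}Y|f_-|^2-\int_{\R^3}\K_\nu(f_-(\cdot,k))\dd k .
\]
\end{theorem}

\begin{corollary}\label{c:optimal}
Under the same assumptions,
\[
t_\mu(f)\geq\omega\,(1-\Lambda(m))\int_{\R^6}|D|\,|f|^2 ,
\]
and the constant is optimal.
\end{corollary}

The condition $\nu\geq0.93$ means $1/m\geq93/7\approx13.29$, so these results cover the critical mass and an interval on either side of it.

\section{Proofs of Theorems \ref{t:main} and \ref{t:T}}\label{s:main}

We start with the spectral decomposition of $\K_\nu$. Let $H_\ell$ be the projection onto spherical harmonics of degree $\ell$, acting in the angular variable on $\R^3$. It commutes with the Fourier transform (see \cite[Section 3]{BS1}). With $P_\ell$ the Legendre polynomial, put
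\[
\kappa_\ell(s)=\frac1{2\pi}\int_{-1}^1\frac{P_\ell(c)\dd c}{\cosh s-\nu c},\qquad
\beta_\ell(\nu)=\int_\R\kappa_\ell(s)\dd s .
\]
The following proposition is known in substance; see \cite{CDFMT} for $\nu<1$ and \cite{Yafaev} for $\nu=1$.

\begin{proposition}\label{p:FH}
Let $0<\nu\leq1$. Then $\kappa_0>\kappa_1>\cdots>0$ away from $s=0$, and
\begin{equation}\label{e:FH}
\K_\nu(\zeta)=\sum_{\ell\geq0}\K_\nu(H_\ell\zeta),\qquad
\K_\nu(H_\ell\zeta)\leq\beta_\ell(\nu)\int_{\R^3}|D|\,|H_\ell\zeta|^2 ,
\end{equation}
with optimal constants. Moreover $\beta_1$ is strictly increasing, and
\begin{equation}\label{e:beta}
\beta_1(\nu)=\frac{2(\nu-\omega\arcsin\nu)}{\pi\nu^2},\qquad\beta_0(1)=\frac\pi2,\qquad\beta_2(1)=\frac\pi8 .
\end{equation}
\end{proposition}

\begin{proof}
By the Funk--Hecke theorem, $\K_\nu$ is diagonal with respect to an orthonormal basis of spherical harmonics. If $Z$ is a basis element of degree $\ell$ and $\zeta(r\theta)=r^{-2}\phi(\log r)Z(\theta)$, it gives
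\begin{equation}\label{e:conv}
\K_\nu(\zeta)=\iint\kappa_\ell(s-s')\overline{\phi(s)}\phi(s')\dd s\dd s',\qquad
\int|D||\zeta|^2=\int|\phi|^2 .
\end{equation}
Write $z=\nu^{-1}\cosh s$. The formulae of Neumann and Heine for the Legendre function of the second kind \cite[Chapter XV]{WW} show that
\[
\kappa_\ell(s)=\frac1{\pi\nu}\int_0^\infty\big(z+\sqrt{z^2-1}\cosh u\big)^{-\ell-1}\dd u ,
\]
which is positive and strictly decreasing in $\ell$. Convolution with a positive kernel has norm equal to its integral, and this proves \eqref{e:FH} and the optimality. Integrating first in $s$ yields
\[
\beta_\ell(\nu)=\frac1{2\pi}\int_{-1}^1P_\ell(c)\,\frac{\pi+2\arcsin\nu c}{\sqrt{1-\nu^2c^2}}\dd c ,
\]
from which the remaining claims follow.
\end{proof}

By \eqref{e:Lambda} and \eqref{e:beta} we have $\Lambda(m)=\beta_1(\nu)/\omega$. This increases from $0$ to $\infty$ with $\nu$, so $m_*$ is well defined. We write $\nu_*=1/(1+m_*)$ and record two values.
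\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\nu$ & $\omega$ & $\beta_1(\nu)$\\ \hline\hline
$0.93$ & $0.3675\ldots$ & $0.3613\ldots$\\ \hline
$0.932$ & $0.3624\ldots$ & $0.3643\ldots$\\ \hline
\end{tabular}
\end{center}
Thus $0.93<\nu_*<0.932$, and $\omega>0.362$ at $\nu=\nu_*$.

The next lemma is an analogue of the strict positivity of the relativistic Coulomb operator at critical coupling \cite{RRSMS}.

\begin{lemma}\label{l:endpoint}
Let $\nu=\nu_*$. There is $c_0>0$ such that, for all $\mu>0$ and all odd $\zeta\in C_c^\infty(\R^3)$,
\[
\int Y|\zeta|^2-\K_\nu(\zeta)\geq c_0\sqrt\mu\,\|\zeta\|^2 .
\]
\end{lemma}

\begin{proof}
By dilation we may take $\mu=\omega^2$. By orthogonality it suffices to treat $\zeta$ as in \eqref{e:conv}, with $\ell$ odd. Let $a=|\phi|$. Since $0<\kappa_\ell\leq\kappa_1$ and $\int\kappa_1=\omega$, the left-hand side is at least
\begin{equation}\label{e:rem}
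\omega\int\big(\sqrt{1+e^{-2s}}-1\big)a(s)^2\dd s+\frac12\int\kappa_1(r)\,\|a-a(\cdot-r)\|^2\dd r .
\end{equation}
Put $J=\|\zeta\|^2=\int e^{-s}a^2$ and let $1\leq r\leq2$. For $s>0$ we use the bound $a(s)^2\leq2a(s-r)^2+2(a(s)-a(s-r))^2$, and obtain
\[
J\leq\int_{-\infty}^0e^{-s}a^2+\frac2eJ+2\|a-a(\cdot-r)\|^2 .
\]
Absorb $\frac2eJ$ into the left-hand side and average over $r$. We have $\sqrt{1+e^{-2s}}-1\geq(\sqrt2-1)e^{-s}$ for $s\leq0$, and $\kappa_1$ is bounded away from zero on $[1,2]$. Hence $J$ is at most a constant multiple of \eqref{e:rem}.
\end{proof}

To pass from the critical mass to the other masses we use concavity in the inverse masses. This device is familiar from Coulomb systems (see, for example, \cite{MRW}). The cut-off formula in the proof is of the type used in \cite{DFT}.

\begin{lemma}\label{l:concave}
For fixed $\xi\in C_c^\infty(\R^9)$ and $\mu>0$, the quantity $T_\mu(\xi)$ is a concave function of $\nu\in(0,1)$.
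\end{lemma}

\begin{proof}
Let $\xi^L=\sum_{i,j}(-1)^{i+j}\mathbf 1_{\{|p_i-k_j|\leq2L\}}\xi_{ij}$, which does not depend on $\nu$. If $p_1=\frac12P-r$ and $k_1=\frac12P+r$, then
\[
\eps|p_1|^2+\nu|k_1|^2=|r+\tfrac12(\nu-\eps)P|^2+\eps\nu|P|^2 .
\]
Also, locally uniformly in $a\in\R^3$ and $A\geq0$,
\[
\int_{|r|\leq L}\frac{\dd r}{|r+a|^2+A^2}=4\pi L-2\pi^2A+o(1)\qquad(L\to\infty).
\]
Expand $|\xi^L|^2$ and use the symmetries of $h$. The cross terms have compact support, so the cut-offs do not affect them for large $L$. Therefore
\[
T_\mu(\xi)=\lim_{L\to\infty}\bigg(4\pi L\|\xi\|^2-\frac14\int_{\R^{12}}\frac{|\xi^L|^2}{h+\mu}\bigg).
\]
Since $h$ is affine in $\nu$, each term of this sequence is concave in $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:T}]
By density we may assume that $\xi\in C_c^\infty(\R^9)$. Suppose first that $\nu=\nu_*$. Since $|D|\leq Y/0.362$, we have
\[
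0.49\,Y-0.165|D|\geq0.03\,Y\geq0.03\sqrt\mu .
\]
Theorem \ref{t:reverse} and Lemma \ref{l:endpoint} give $t_\mu(f)\geq\min\{0.03,c_0\}\sqrt\mu\|f\|^2$, and \eqref{e:coercive} follows from \eqref{e:fibre}. Interchanging the last two arguments of $\xi$ has the same effect on $T_\mu$ as interchanging $\nu$ and $\eps$, so \eqref{e:coercive} also holds for $\nu=1-\nu_*$. By Lemma \ref{l:concave} it holds for all $\nu\in[1-\nu_*,\nu_*]$, that is, for $m_*\leq m\leq1/m_*$.

Now \eqref{e:F} gives $F_\alpha(\psi)\geq-\mu\|\psi\|^2$ whenever $c\sqrt\mu+\alpha\geq0$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It remains to prove instability outside the interval. This is the known three-body collapse, and we include the argument for completeness. By symmetry we may assume that $\nu>\nu_*$.

Let $\zeta\in C_c^\infty(\R^3\setminus\{0\})$ be odd, and let $\chi_\sigma=\sigma^{-3/2}\chi(\cdot/\sigma)$, where $\chi\in C_c^\infty(\R^3)$ has norm one. Take $f(D,k)=\zeta(D)\chi_\sigma(k)$. For small $\sigma$, each $h_i$ is bounded away from zero on the support of the corresponding integrand. In particular $I_2(f)$ and $I_3(f)$ are $O(\|\chi_\sigma\|_{L^1}^2)=O(\sigma^3)$, and
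\begin{equation}\label{e:trial}
t_\mu(f)\longrightarrow\omega\int|D||\zeta|^2-\K_\nu(\zeta)\qquad\text{as }(\mu,\sigma)\to(0,0).
\end{equation}
Since $\beta_1(\nu)>\omega$, Proposition \ref{p:FH} provides a $\zeta$ of degree one for which the limit is negative. Choosing $\xi_Q=\chi_\sigma(Q)f$ in \eqref{e:fibre}, we find $\xi$ and $\mu$ with $T_\mu(\xi)<0$.

Finally, let $\psi=\mathcal G_{\lambda^2\mu}\big(\lambda^{-9/2}\xi(\cdot/\lambda)\big)$. For all large $\lambda$,
\[
F_\alpha(\psi)=-\lambda^2\mu\|\psi\|^2+4\lambda T_\mu(\xi)+4\alpha\|\xi\|^2<-\lambda^2\mu\|\psi\|^2 ,
\]
so $F_\alpha$ is not bounded from below.
\end{proof}

\section{Proofs of Theorem \ref{t:reverse} and Corollary \ref{c:optimal}}\label{s:proof}

Throughout this section $0.93\leq\nu<1$. Then $\eps\leq0.07$ and $\eps^2/\omega^2=\eps/(2-\eps)<0.191^2$, so
\begin{equation}\label{e:small}
\eps|D|\leq0.191\,Y .
\end{equation}
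We treat the three exchange terms in turn, beginning with the exchange of the heavy particles.

\begin{lemma}\label{l:heavy}
For $f\in C_c^\infty(\R^6)$,
\[
I_1(f)\geq-\int_{\R^3}\K_\nu(f_-(\cdot,k))\dd k-0.165\int_{\R^6}|D|\,|f_+|^2 .
\]
\end{lemma}

\begin{proof}
Fix $k\neq0$, put $\zeta=f(\cdot,k)$, and let $J$ be the corresponding integral over $D$ and $D'$ in $I_1(f)$, including the factor $1/2\pi^2$. The subscript $\parallel$ will denote the component of a vector in the direction of $k$.

\emph{Step 1: a Gaussian representation.} Let $g$ be a standard Gaussian vector in $\R^3$. For $t>0$ put
\[
R=\sqrt{2\nu t}\,g,\qquad\vartheta=\frac{R\cdot k}\nu,\qquad\tau=(2-1/\nu)|k|^2t,\qquad\rho=e^{-\tau},
\]
and
\[
\Phi_\pm=\int_{\R^3}e^{iR\cdot D-t\eps|D|^2}\zeta_\pm(D)\dd D .
\]
We write $(h_1+\mu)^{-1}=\int_0^\infty e^{-t(h_1+\mu)}\dd t$ and use $e^{-t\nu|y|^2}=\E\,e^{iR\cdot y}$ with $y=D+D'-k/\nu$. Since $J$ is real, this gives
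\[
J=\frac1{2\pi^2}\int_0^\infty e^{-t\mu}\,\E\,B\dd t,\qquad
B=\rho\operatorname{Re}\Big[e^{-i\vartheta}\,\overline{(\Phi_+-\Phi_-)}\,(\Phi_++\Phi_-)\Big].
\]
In the same way,
\begin{equation}\label{e:Kgauss}
\K_\nu(\zeta_-)=\frac1{2\pi^2}\int_0^\infty\E\,|\Phi_-|^2\dd t .
\end{equation}

\emph{Step 2: a pointwise bound.} With $c=\cos\vartheta$ we have
\[
B+|\Phi_-|^2\geq\rho c\,|\Phi_+|^2+(1-\rho c)|\Phi_-|^2-2\rho\sqrt{1-c^2}\,|\Phi_+||\Phi_-|
\geq-\frac{\rho(\rho-c)}{1-\rho c}\,|\Phi_+|^2 ,
\]
where the last step is minimisation over $|\Phi_-|$. We claim that
\begin{equation}\label{e:elem}
\frac{\rho(\rho-c)}{1-\rho c}\leq\frac{1-c}{5\tau}.
\end{equation}
In terms of $u=1-c\geq0$, this reads
\[
u^2+5\tau(1-e^{-\tau})\geq\big(5\tau-(e^\tau-1)\big)u .
\]
Since $1-e^{-\tau}\geq\tau e^{-\tau/2}$, the left-hand side is at least $\sqrt{20}\,\tau e^{-\tau/4}u$. So \eqref{e:elem} follows from
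\begin{align*}
\frac{e^\tau-1}\tau+\sqrt{20}\,e^{-\tau/4}
&\geq1+\frac\tau2+\frac{\tau^2}6+\frac{\tau^3}{24}+4.4\Big(1-\frac\tau4+\frac{\tau^2}{32}-\frac{\tau^3}{384}\Big)\\
&\geq5.4-0.6\tau+0.3\tau^2>5 .
\end{align*}
Next, $1-c\leq\vartheta^2/2=\tau g_\parallel^2/(2\nu-1)$ and $5(2\nu-1)\geq4.3$. Hence
\[
B\geq-|\Phi_-|^2-\frac{g_\parallel^2}{4.3}\,|\Phi_+|^2 .
\]
The right-hand side is not positive, so the same bound holds for $e^{-t\mu}B$. By \eqref{e:Kgauss},
\begin{equation}\label{e:JN}
J\geq-\K_\nu(\zeta_-)-\frac{N}{4.3},\qquad
N=\frac1{2\pi^2}\int_0^\infty\E\big[g_\parallel^2|\Phi_+|^2\big]\dd t .
\end{equation}

\emph{Step 3: the even degrees.} Let $\Psi$ be the unitary inverse Fourier transform of $\zeta_+$. Let $g'$ be an independent copy of $g$, so that $\gamma=\sqrt\nu\,g+\sqrt\eps\,g'$ is again a standard Gaussian vector. Then $\Phi_+$ is the average of $(2\pi)^{3/2}\Psi(\sqrt{2t}\,\gamma)$ over $g'$, and $\E[g_\parallel^2\mid\gamma]=\nu\gamma_\parallel^2+\eps$. Jensen's inequality gives
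\begin{align*}
N&\leq4\pi\int_0^\infty\!\!\int_{\R^3}\Big(\nu\frac{y_\parallel^2}{2t}+\eps\Big)\frac{e^{-|y|^2/4t}}{(4\pi t)^{3/2}}\,|\Psi(y)|^2\dd y\dd t\\
&=\int_{\R^3}\Big(\nu\frac{y_\parallel^2}{|y|^2}+\eps\Big)\frac{|\Psi(y)|^2}{|y|}\dd y
\leq\int_{\R^3}W\Big(\frac y{|y|}\Big)\frac{|\Psi(y)|^2}{|y|}\dd y ,
\end{align*}
where $W(\theta)=0.93\,\theta_\parallel^2+0.07$.

Denote averages over the unit sphere by $\langle\cdot\rangle$. We have
\[
\Big\langle\frac1{1.8-W}\Big\rangle=\int_0^1\frac{\dd s}{1.73-0.93s^2}=\frac{\operatorname{artanh}\sqrt{0.93/1.73}}{\sqrt{0.93\cdot1.73}}<0.738<\frac1{1.35}.
\]
By the Cauchy--Schwarz inequality, every function $\phi$ on the sphere satisfies $1.35|\langle\phi\rangle|^2\leq\langle(1.8-W)|\phi|^2\rangle$. Equivalently,
\[
\langle W|\phi|^2\rangle\leq0.45\,|\langle\phi\rangle|^2+1.8\,\big\langle|\phi-\langle\phi\rangle|^2\big\rangle .
\]
We apply this on each sphere $|y|=r$. Since $\K_1(\zeta_+)=\int|\Psi|^2/|y|$, and $H_0$ commutes with the Fourier transform, we obtain
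\[
N\leq0.45\,\K_1(H_0\zeta_+)+1.8\,\K_1(\zeta_+-H_0\zeta_+).
\]
The function $\zeta_+-H_0\zeta_+$ contains only degrees $\ell\geq2$, and $0.45\,\beta_0(1)=1.8\,\beta_2(1)=0.225\pi$. Proposition \ref{p:FH} therefore gives $N\leq0.225\pi\int|D||\zeta_+|^2$. As $0.225\pi/4.3<0.165$, the lemma follows from \eqref{e:JN} on integrating in $k$.
\end{proof}

The exchange of the light particles has only a small negative part. As in \cite{MS1}, we isolate an odd part of the kernel and apply the Schur test. The centre and the weight are chosen so that the resulting bound vanishes at $k=0$ and is at most a small multiple of $Y$.

\begin{lemma}\label{l:light}
For $f\in C_c^\infty(\R^6)$,
\[
I_2(f)\geq-0.151\int_{\R^6}\frac{Y|k|^2}{Y^2+|k|^2}\,|f|^2 .
\]
\end{lemma}

\begin{proof}
Fix $p$. Let $A(k)=|k|^2+2\eps p\cdot k+\eps|p|^2+\frac\mu2$ and
\[
M_\pm=A(k)+A(k')\pm2\eps k\cdot k' ,
\]
so that $M_+=h_2+\mu$. Writing $D=p+k$ and completing the square in $k'$, we have $M_\pm=|k'+\eps(p\pm k)|^2+X_\pm^2$, where $X_+=X$ and
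\[
X_-^2=Y^2+(1-4\eps^2)|k|^2-2\eps(1-2\eps)k\cdot D .
\]
By \eqref{e:small}, $2\eps|k\cdot D|\leq0.191(Y^2+|k|^2)$. Using \eqref{e:XY} and $2\eps<0.191$, we deduce that
\begin{equation}\label{e:Xpm}
X_\pm^2\geq0.809\,(Y^2+|k|^2).
\end{equation}
In particular $M_\pm>0$, and
\[
\frac1{M_+}=\int_0^\infty e^{-tA(k)}e^{-tA(k')}\cosh(2\eps t\,k\cdot k')\dd t-\frac{2\eps k\cdot k'}{M_+M_-}.
\]
The first kernel is positive semidefinite, as one sees by expanding $\cosh$, so we may discard it. To the second we apply the Schur test with the weight $|k|^{-1}|p+k|^{-1}$. This gives $I_2(f)\geq-\int U|f|^2$, where
\[
U=\frac\eps{\pi^2}\,|k|^2|D|\int_{\R^3}\frac{\dd k'}{|p+k'|\,M_+M_-}.
\]
By Newton's theorem, for all $a\in\R^3$ and $\lambda>0$,
\[
\int_{\R^3}\frac{\dd y}{|y-a|\,(|y|^2+\lambda^2)^2}\leq\int_{\R^3}\frac{\dd y}{|y|\,(|y|^2+\lambda^2)^2}=\frac{2\pi}{\lambda^2}.
\]
The Cauchy--Schwarz inequality, \eqref{e:Xpm} and \eqref{e:small} now give
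\[
U\leq\frac{2\eps|D||k|^2}{\pi X_+X_-}\leq\frac{0.382}{0.809\,\pi}\,\frac{Y|k|^2}{Y^2+|k|^2},
\]
and the numerical factor is less than $0.151$.
\end{proof}

It remains to compare the diagonal term with the exchange of the pairs. Both act at fixed $D$, and the following lemma treats them in units where $Y=1$.

\begin{lemma}\label{l:pair}
Let $b\in\R^3$ with $|b|\leq0.191$. Put
\[
x(k)=(1+|k|^2-2b\cdot k)^{1/2},\qquad V(k)=\frac{0.151\,|k|^2}{1+|k|^2},
\]
and let $G$ be the positive semidefinite kernel
\[
G(k,k')=\frac1{2\pi^2}\,\frac1{|k-b|^2+|k'-b|^2+1-|b|^2}.
\]
Let $u,v\in C_c^\infty(\R^3)$ and $\phi=u+v$.
\begin{enumerate}
\item[(i)] If $u$ and $v$ have opposite parities, then $\langle\phi,(x-V)\phi\rangle\geq0.49\|u\|^2+\|v\|^2$.
\item[(ii)] If $u$ is even and $v$ is odd, then $\langle\phi,(x-V-G)\phi\rangle\geq0.49\|u\|^2+\|v\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=|b|^2\leq0.0365$, and let $x_0$ and $x_1$ be the even and odd parts of $x$. Then
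\[
x_0^2+x_1^2=1+|k|^2,\qquad x_0x_1=-b\cdot k .
\]
The function $x=(|k-b|^2+1-\eta)^{1/2}$ is convex, so $x_0\geq x(0)=1$. Hence $x_1^2\leq\eta|k|^2$ and
\begin{equation}\label{e:x0}
1+(1-\eta)|k|^2\leq x_0^2\leq1+|k|^2 .
\end{equation}
Put $w=x_0-1$ and $s=1/x_0\in(0,1]$. Then $1-s^2=(s+s^2)w$, and \eqref{e:x0} gives $|k|^2/x_0^2\leq(1-s^2)/(1-\eta)$. It follows that
\[
V\leq0.16(1-s^2)\leq0.32\,w,\qquad x_1^2\leq0.038\,(s+s^2)\,w ,
\]
and the second of these implies
\[
2|x_1uv|\leq0.076\,(s+s^2)|u|^2+\tfrac12w|v|^2 .
\]
If $u$ and $v$ have opposite parities, then $V$ and $x_0$ produce no cross terms and $x_1$ produces only cross terms. Since $0.16(1-s^2)+0.076(s+s^2)\leq0.178$ for all $s$, we obtain
\begin{equation}\label{e:local}
\langle\phi,(x-V)\phi\rangle\geq\langle u,xu\rangle-0.178\|u\|^2+\|v\|^2+0.18\,\langle v,wv\rangle .
\end{equation}
This proves (i), because $\langle u,xu\rangle=\langle u,x_0u\rangle\geq\|u\|^2$.

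For (ii) we shall prove that
\begin{align}
\langle u,Gu\rangle&\leq\langle u,xu\rangle-0.694\|u\|^2,\label{e:Gee}\\
\|Gv\|^2&\leq0.0034\,\langle v,wv\rangle,\label{e:Geo}\\
\langle v,Gv\rangle&\leq0.02\,\langle v,wv\rangle.\label{e:Goo}
\end{align}
By \eqref{e:Geo} we have $2|\langle u,Gv\rangle|\leq0.022\|u\|^2+0.16\langle v,wv\rangle$. Together with \eqref{e:local}, \eqref{e:Gee} and \eqref{e:Goo} this gives (ii), since $0.694-0.178-0.022>0.49$.

The bound \eqref{e:Gee} is due to Moser and Seiringer \cite[Section 4.1]{MS2}. To see it, recall that for $A,B>0$
\begin{equation}\label{e:int}
\int_{\R^3}\frac{\dd q}{(|q|^2+A^2)(|q|^2+B^2)}=\frac{2\pi^2}{A+B}.
\end{equation}
Let $\lambda=\sqrt{(1-\eta)/2}>0.694$. By \eqref{e:int}, $G$ maps the positive function $(|k-b|^2+\lambda^2)^{-1}=(x^2-\lambda^2)^{-1}$ to $(x+\lambda)^{-1}$. The Schur test then gives $G\leq x-\lambda$.

For the other two bounds we use the following consequence of \eqref{e:x0}:
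\begin{equation}\label{e:w}
\frac1w=\frac{x_0+1}{x_0^2-1}\leq\frac{2x_0}{(1-\eta)|k|^2}.
\end{equation}
Since $v$ is odd,
\[
Gv(b+q)=\frac1{\pi^2}\int_{\R^3}\frac{(b\cdot k)\,v(k)}{(|q|^2+x(k)^2)(|q|^2+x(-k)^2)}\dd k .
\]
Differentiating \eqref{e:int} in $A$ and $B$ shows that the square of its integrand has integral $\pi^2/(AB(A+B)^3)$. The Hilbert--Schmidt bound therefore gives $\|Gv\|^2\leq C_1\langle v,wv\rangle$, with
\[
C_1=\frac1{8\pi^2}\int_{\R^3}\frac{(b\cdot k)^2}{x(k)x(-k)\,x_0^3\,w}\dd k .
\]
We have $x(k)x(-k)\geq(1-\eta)^{1/2}(1+|k|^2)$ and $x_0^2\geq(1-\eta)(1+|k|^2)$. By \eqref{e:w},
\[
C_1\leq\frac{\eta}{12\pi^2(1-\eta)^{5/2}}\int_{\R^3}\frac{\dd k}{(1+|k|^2)^2}=\frac\eta{12(1-\eta)^{5/2}}<0.0034 ,
\]
which is \eqref{e:Geo}.

Finally, in $\langle v,Gv\rangle$ we may replace $G$ by its odd part $\widetilde G$ in both variables, which is again positive semidefinite. Thus $|\widetilde G(k,k')|^2\leq\widetilde G(k,k)\widetilde G(k',k')$, and $\langle v,Gv\rangle\leq C_2\langle v,wv\rangle$ with $C_2=\int\widetilde G(k,k)w^{-1}\dd k$. Writing $S=2|k|^2+1+\eta$ and $d=4b\cdot k$, we have
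\[
\widetilde G(k,k)=\frac1{8\pi^2}\Big(\frac1{S-d}+\frac1{S+d}-\frac2S\Big)=\frac{d^2}{4\pi^2S(S^2-d^2)}.
\]
Now $d^2\leq2\eta S^2$ and $x_0^2\leq S$. By \eqref{e:w},
\[
C_2\leq\frac{8\eta}{3\pi^2(1-\eta)(1-2\eta)}\int_{\R^3}\frac{\dd k}{(1+2|k|^2)^{5/2}}=\frac{8\sqrt2\,\eta}{9\pi(1-\eta)(1-2\eta)}<0.02 .
\]
This is \eqref{e:Goo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reverse}]
Both sides of the inequality are Hermitian forms which are invariant under $(D,k)\mapsto(-D,-k)$. So we may assume that $f$ is even or odd under this map. By Lemmas \ref{l:heavy} and \ref{l:light}, it suffices to show that
\begin{equation}\label{e:goal}
\int_{\R^6}\Big(X-\frac{0.151\,Y|k|^2}{Y^2+|k|^2}\Big)|f|^2-I_3(f)\geq\int_{\R^6}Y\big(0.49|f_+|^2+|f_-|^2\big).
\end{equation}
For fixed $D$ put
\[
b=\frac{\eps D}Y,\qquad u(k)=Y^{3/2}f_+(D,Yk),\qquad v(k)=Y^{3/2}f_-(D,Yk),
\]
and $\phi=u+v$. Then $|b|\leq0.191$ by \eqref{e:small}. In view of \eqref{e:XY}, the first integral in \eqref{e:goal} equals $\int Y\langle\phi,(x-V)\phi\rangle\dd D$.

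If $f$ is even, then $I_3(f)=\int Y\langle\phi,G\phi\rangle\dd D$. Moreover $f(-D,k)=f(D,-k)$, so $u$ is even and $v$ is odd. In this case \eqref{e:goal} follows from Lemma \ref{l:pair}(ii).

If $f$ is odd, then $I_3(f)=-\int Y\langle\phi,G\phi\rangle\dd D\leq0$, while $u$ is odd and $v$ is even. In this case \eqref{e:goal} follows from Lemma \ref{l:pair}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:optimal}]
Only odd degrees occur in $f_-(\cdot,k)$, and $Y\geq\omega|D|$. Theorem \ref{t:reverse} and Proposition \ref{p:FH} give
\[
t_\mu(f)\geq(0.49\,\omega-0.165)\int|D||f_+|^2+(\omega-\beta_1(\nu))\int|D||f_-|^2 .
\]
The function $\beta_1(\nu)-0.51\,\omega$ increases with $\nu$ and exceeds $0.17$ at $\nu=0.93$. Hence the second coefficient, which equals $\omega(1-\Lambda(m))$, is the smaller of the two.

By dilation, the best constant does not depend on $\mu$. Its value cannot exceed $\omega-\beta_1(\nu)$, by \eqref{e:trial} and the optimality of $\beta_1(\nu)$ in \eqref{e:FH}.
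\end{proof}

\section{Further results}\label{s:further}

The estimate \eqref{e:coercive} also provides a Hamiltonian for the model.

\begin{corollary}
Let $m_*\leq m\leq1/m_*$ and $\alpha\in\R$. Then $F_\alpha$ is closable, and its closure is the form of a self-adjoint operator which is bounded from below by $-c^{-2}\min\{\alpha,0\}^2$.
\end{corollary}

\begin{proof}
Choose $\mu$ with $c\sqrt\mu+\alpha\geq1$. The exchange kernels in \eqref{e:T} map $C_c^\infty(\R^9)$ into $L^2$. So on $C_c^\infty(\R^9)$ the form $T_\mu+\alpha$ comes from a symmetric operator bounded below by $1$, and it is closable. Since $T_\mu$ is bounded on $\mathcal Q$, the closure extends $T_\mu+\alpha$ on $\mathcal Q$.

Suppose that $\psi_n=\varphi_n+\mathcal G_\mu\xi_n$ tends to zero in $L^2$ and is a Cauchy sequence for $F_\alpha+\mu$. By \eqref{e:F}, $\varphi_n$ converges to some $\varphi$ in the norm $\|(h+\mu)^{1/2}\cdot\|$, and $\xi_n$ converges to some $\xi$ in the domain of the closure of $T_\mu+\alpha$. The operator $\mathcal G_\mu$ is bounded on $L^2$, so $\mathcal G_\mu\xi=-\varphi$.

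In position space, $(h+\mu)\mathcal G_\mu\xi$ is therefore an element of $H^{-1}(\R^{12})$ supported on the four contact planes. These have codimension three and hence zero capacity, so this distribution vanishes. It is a sum of measures on the four planes whose densities are, up to constants, the inverse Fourier transform of $\xi$. The planes meet in sets of surface measure zero, so $\xi=0$ and then $\varphi=0$. Thus $F_\alpha(\psi_n)\to0$, as required.
\end{proof}

We close with the limits of these results. The range of masses in Theorem \ref{t:T} is optimal, but the constant $c$ that we obtain is not. The results concern the standard form \eqref{e:F}, and not the models with an additional three-body parameter which exist near the critical mass \cite{CDFMT2}. Finally, the proof uses that there are only two particles of each species, and it does not determine the critical mass of any larger system.

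\begin{thebibliography}{99}

\bibitem{BS1} N. Bez and M. Sugimoto, \emph{Optimal forward and reverse estimates of Morawetz and Kato--Yajima type with angular smoothing index}, J. Fourier Anal. Appl. \textbf{21} (2015); arXiv:1409.5843.

\bibitem{BS2} N. Bez and M. Sugimoto, \emph{Optimal constants and extremisers for some smoothing estimates}, J. Anal. Math. \textbf{131} (2017); arXiv:1206.5110.

\bibitem{CMP} Y. Castin, C. Mora and L. Pricoupenko, \emph{Four-body Efimov effect for three fermions and a lighter particle}, Phys. Rev. Lett. \textbf{105} (2010), 223201.

\bibitem{CDFMT} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli and A. Teta, \emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. \textbf{24} (2012), 1250017.

\bibitem{CDFMT2} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli and A. Teta, \emph{A class of Hamiltonians for a three-particle fermionic system at unitarity}, Math. Phys. Anal. Geom. \textbf{18} (2015).

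\bibitem{DFT} G. Dell'Antonio, R. Figari and A. Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60} (1994), 253--290.

\bibitem{Efimov} V. Efimov, \emph{Energy levels of three resonantly interacting particles}, Nuclear Phys. A \textbf{210} (1973), 157--188.

\bibitem{EC} S. Endo and Y. Castin, \emph{Absence of a four-body Efimov effect in the $2+2$ fermionic problem}, Phys. Rev. A \textbf{92} (2015), 053624.

\bibitem{FT} D. Finco and A. Teta, \emph{Quadratic forms for the fermionic unitary gas model}, Rep. Math. Phys. \textbf{69} (2012), 131--159.

\bibitem{MRW} A. Martin, J.-M. Richard and T. T. Wu, \emph{Stability of three-unit-charge systems}, Phys. Rev. A \textbf{46} (1992), 3697--3703.

\bibitem{MP} A. Michelangeli and P. Pfeiffer, \emph{Stability of the $(2+2)$-fermionic system with zero-range interaction}, J. Phys. A \textbf{49} (2016), 105301.

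\bibitem{Minlos} R. A. Minlos, \emph{A system of three quantum particles with point-like interactions}, Russian Math. Surveys \textbf{69} (2014), 539--564.

\bibitem{MS1} T. Moser and R. Seiringer, \emph{Stability of a fermionic $N+1$ particle system with point interactions}, Comm. Math. Phys. \textbf{356} (2017), 329--355.

\bibitem{MS2} T. Moser and R. Seiringer, \emph{Stability of the $2+2$ fermionic system with point interactions}, Math. Phys. Anal. Geom. \textbf{21} (2018); arXiv:1801.07925.

\bibitem{Petrov} D. S. Petrov, \emph{Three-body problem in Fermi gases with short-range interparticle interaction}, Phys. Rev. A \textbf{67} (2003), 010703.

\bibitem{RRSMS} J. C. Raynal, S. M. Roy, V. Singh, A. Martin and J. Stubbe, \emph{The ``Herbst Hamiltonian'' and the mass of boson stars}, Phys. Lett. B \textbf{320} (1994), 105--109.

\bibitem{Thomas} L. H. Thomas, \emph{The interaction between a neutron and a proton and the structure of $H^3$}, Phys. Rev. \textbf{47} (1935), 903--909.

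\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Yafaev} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
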